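\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ID}{I_{\mathsf D}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\title{Exact common information of log-concave fields\\ with local interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exact common information of a random vector in $\R^n$ is the least entropy of a shared variable from which $n$ parties can generate one coordinate each without communicating. For log-concave densities, Li and El Gamal showed that it exceeds the dual total correlation by at most $n^2+9n\log n$ nats, so their guarantee per party grows linearly with the number of parties. In this work we determine the worst-case overhead, up to a constant per party, in terms of the structure of the density. If the negative log-density is a sum of convex functions of at most $k$ coordinates each, the overhead is at most $n\log k+18n$, however many terms a coordinate appears in. The term $n\log k$ is optimal for every $k\le n$. In particular, interactions of bounded order cost a bounded number of extra bits per party. The bound also allows a quadratic term with arbitrary sparsity pattern. For Gaussian graphical models on a given graph, the largest gap between Wyner's common information and the dual total correlation is exactly half of an entropy attached to Lov\'asz's theta body. The exact common information obeys the same law up to $18n$.
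\end{abstract}

\section{Introduction}

Simulating a joint distribution from a shared seed is a basic task in information theory and distributed computing. Suppose that $n$ parties wish to output the coordinates of a random vector $X=(X_1,\dots,X_n)$, one each. They all see a variable $W$ and have private randomness, but they cannot talk. This is possible precisely when $X_1,\dots,X_n$ are conditionally independent given $W$. The \emph{exact common information} \cite{KLE14,LEG17} and \emph{Wyner's common information} \cite{Wyn75,LXC10} are
$$
G(X):=\inf_{W\ \text{discrete}} H(W)\,,\qquad J(X):=\inf_W I(X;W)\,,
$$
where both infima are over such $W$. In other words, $G(X)$ is the least entropy of the weights in a representation of the law of $X$ as a countable mixture of product measures.

Both quantities are optimization problems over mixtures, and they are rarely known explicitly. A far more tractable quantity is Han's \emph{dual total correlation} \cite{Han78},
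$$
\ID(X):=h(X)-\sum_{i=1}^n h(X_i\,|\,X_{-i})\,.
$$
For every admissible $W$ we have $h(X|W)=\sum_i h(X_i|X_{-i},W)\le\sum_i h(X_i|X_{-i})$. Hence, as noted in \cite{LEG17},
\begin{equation}\label{eq:chain}
\ID(X)\le J(X)\le G(X)\,.
\end{equation}
We call $G(X)-\ID(X)$ the \emph{overhead}. For a continuous distribution it is not even clear that the overhead is finite. Li and El Gamal \cite{LEG17} proved that for every log-concave density,
\begin{equation}\label{eq:leg}
G(X)\le \ID(X)+n^2+9n\log n\,.
\end{equation}

This bound is effective for a few parties. Large systems, however, are usually built from local interactions, and their dual total correlation is often of order $n$. The bound \eqref{eq:leg} then leaves $G(X)$ undetermined between order $n$ and order $n^2$. It also does not say which features of the dependence make the overhead large. The candidates include the number of parties, the degrees or treewidth of the dependency graph, and the size of the interactions.

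\medskip
\noindent{\bf Our contribution.} We show that for sums of convex potentials, the worst-case overhead is governed by the size of the interactions alone. If each potential involves at most $k$ coordinates, then it equals $n\log k+O(n)$, with an absolute implied constant. We make no assumption on degrees, smoothness or conditioning, and hard constraints are allowed. Every log-concave density is covered with $k=n$, where the result replaces the term $n^2$ in \eqref{eq:leg} by the optimal $n\log n$.

Gaussian graphical models behave differently, because their pairwise terms need not be convex one by one. We determine their worst case for each graph separately. It is given by the theta body of Lov\'asz, and it can be of order $n\log n$ on triangle-free graphs. A single construction proves both upper bounds and handles sums of the two kinds of terms.

\medskip
\noindent{\bf Notation.} Logarithms are natural unless a base is shown. We write $[n]=\{1,\dots,n\}$, $e_i$ for the $i$th basis vector, and $x_{-i}$ for $x$ with its $i$th coordinate removed. The symbols $H$ and $h$ denote discrete and differential entropy, and $\preceq$ is the Loewner order. A \emph{box} is a product of half-open intervals.

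\section{Existing work}

Wyner \cite{Wyn75} introduced $J$ for two variables, and it was extended to $n$ variables in \cite{LXC10}. Kumar, Li and El Gamal \cite{KLE14} introduced $G$. Yu and Tan \cite{YT20} showed that exact simulation can be more expensive than Wyner's rate even asymptotically.

\medskip
\noindent{\sc Dyadic decomposition:} The closest work is \cite{LEG17}, and \eqref{eq:leg} is the best published distribution-free bound that we know of. Its proof cuts the region under the graph of the density into dyadic cubes, after rescaling each axis by a projection area. We keep the dyadic sets and this choice of scale. We need two new ingredients: a random recentering of the potentials, and boxes whose shape adapts to the point being generated.

\medskip
\noindent{\sc Gaussian vectors:} Wyner's common information is known in closed form for equicorrelated vectors \cite{XLC16}. In general it is the value of a determinant maximization over diagonal matrices $D\preceq\Sigma$ \cite{MW17}. Up to a factor of two, the same constraint defines Gaussian knockoffs \cite{BC15}, and the same program gives maximum entropy knockoffs \cite{SJ22}. In that setting Liu and Rigollet \cite{LR19} showed that the precision matrix $P$ of a tree model satisfies $P\preceq 2\diag(P_{ii})$.

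\medskip
\noindent{\sc Auxiliary variables and convex corners:} We use one slice variable per potential, as in Edwards and Sokal \cite{ES88}, and the Hubbard--Stratonovich transformation \cite{Hub59}. The theta body comes from \cite{Lov79,GLS86}. Entropies of such bodies, and the duality argument that we use for them, are from \cite{CKLMS90,Mar93}.

\section{Overview of the main results}

We work with the following class of densities.

\begin{defn}[Field of order $k$]\label{def:field}
Let $1\le k\le n$ and let $P\succeq 0$ be an $n\times n$ matrix. A random vector $X\in\R^n$ is a \emph{log-concave field of order $k$ with quadratic part $P$} if it has a density $f=e^{-V}$ with
\begin{equation}\label{eq:V}
V(x)=\frac12x^\top Px+\sum_{C\in\cC}V_C(x)\,.
\end{equation}
Here $\cC$ is a finite family of subsets of $[n]$ of size at most $k$. Each $V_C:\R^n\to(-\infty,\infty]$ is convex and lower semicontinuous, and depends only on $(x_i)_{i\in C}$. If $P=0$ we say that the field is \emph{purely local}.
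\end{defn}

Our results can be summarized as follows.

\medskip
\noindent{\sc Purely local fields:} The supremum of the overhead over purely local fields of order $k$ lies between $n\log k-k/e$ and $n\log k+18n$ (Theorem~\ref{thm:main} and Proposition~\ref{prop:lb}). The same holds for $J-\ID$.

\medskip
\noindent{\sc General log-concave densities:} These are the purely local fields of order $n$. Their worst-case overhead is therefore $n\log n+O(n)$.

\medskip
\noindent{\sc Gaussian vectors:} For every nondegenerate Gaussian vector, $J\le G\le J+18n$ (Corollary~\ref{cor:gauss}).

\medskip
\noindent{\sc Gaussian graphical models:} On a graph $\cG$, the supremum of $J-\ID$ is exactly $\frac12\Theta(\cG)$, where $\Theta$ is defined in \eqref{eq:Theta} (Theorem~\ref{thm:theta}). For a vertex-transitive graph this equals $\frac n2\log\bar\vartheta(\cG)$, where $\bar\vartheta(\cG)$ is the Lov\'asz number of the complement of $\cG$.

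\section{Baseline: Gaussian vectors}

The Gaussian case shows what the overhead measures. The conditional variance of $X_i$ given $X_{-i}$ is $1/P_{ii}$, where $P$ is the precision matrix. If we could split off independent noise with these variances from all coordinates at once, then $J$ would equal $\ID$. In general the noise in coordinate $i$ has to be shrunk by some factor $\kappa_i$, at a cost of $\log\kappa_i$. The next statement is the known determinant formula, written in these terms.

\begin{prop}\label{prop:gauss}
Let $X\sim\cN(0,P^{-1})$ with $P\succ0$. Then
$$
J(X)-\ID(X)=\min\Big\{\sum_{i=1}^n\log\kappa_i\ :\ \kappa_i>0,\ P\preceq\diag(\kappa_i^2P_{ii})\Big\}\,.
$$
\end{prop}

Every feasible choice has $\kappa_i\ge1$. The variable $W$ that attains $J$ here is Gaussian, so it gives no bound on $G$ by itself.

\section{Results for general local potentials}\label{sec:general}

Our main result extends the upper bound in Proposition~\ref{prop:gauss} to exact simulation and to non-Gaussian fields.

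\begin{thm}\label{thm:main}
Let $X$ be a log-concave field of order $k$ with quadratic part $P$. Let $\kappa_1,\dots,\kappa_n\ge k$ satisfy $P\preceq\diag(\kappa_i^2P_{ii})$. Then there is a random box $W$, taking countably many values, such that $X$ is uniform on $W$ given $W$ and
$$
G(X)\le H(W)\le \ID(X)+\sum_{i=1}^n\log\kappa_i+18n\,.
$$
In particular, $G(X)\le\ID(X)+n\log k+18n$ for every purely local field of order $k$.
\end{thm}

To describe $W$, define the length scales
\begin{equation}\label{eq:scales}
\ell_i:=\Big(\int_{\R^{n-1}}\sup_{x_i}f(x)\,dx_{-i}\Big)^{-1},\qquad r_i:=\ell_i/\kappa_i\,.
\end{equation}
The number $\ell_i$ plays the role of the conditional standard deviation of $X_i$. Cut the $i$th axis into \emph{grid intervals} $[ar_i,(a+1)r_i)$, $a\in\mathbb Z$, and call their products \emph{cells}. The box $W$ is obtained in four steps.
\begin{enumerate}
\item {\bf Recenter.} Draw a second point $Y$ from $f$ conditioned on the cell of $X$. Subtract from each potential its tangent plane at $Y$.
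\item {\bf Decouple.} Introduce a slice variable for each recentered potential, and a Gaussian variable for the quadratic part. Given these, $X$ has a product density restricted to a convex set $K$.
\item {\bf Split.} Bisect the cell, one coordinate at a time, until the box containing $X$ lies inside $K$.
\item {\bf Round.} On that box the coordinates are independent. Decompose each of them into uniform laws on dyadic intervals.
\end{enumerate}

Steps 1 and 3 are what removes the degrees from the bound. Without Step 1, the width of $K$ in direction $i$ is governed by $\sum_C|\partial_iV_C|$. This sum can be much larger than $|\partial_iV|$ when many potentials pull against each other. If Step 3 refined all coordinates of a violated constraint together, then a coordinate with many neighbors would be refined whenever any one of them is near a wall. Our rule refines coordinate $i$ only when a move of $k$ side lengths along that very coordinate leaves $K$.

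The dependence on $k$ cannot be improved, even for Wyner's common information.

\begin{prop}[Lower bound]\label{prop:lb}
For all $1\le k\le n$ and $\varepsilon>0$ there is a purely local field of order $k$, uniform on a polytope, such that
$$
J(X)\ge\ID(X)+n\log k-k/e-\varepsilon\,.
$$
\end{prop}

Together with \eqref{eq:chain}, these two results determine the worst-case overhead per party as $\log k+O(1)$. Taking $k=1$ in Theorem~\ref{thm:main}, with the minimizer from Proposition~\ref{prop:gauss}, gives a statement for each individual Gaussian vector.

\begin{cor}\label{cor:gauss}
Every nondegenerate Gaussian vector in $\R^n$ satisfies $J(X)\le G(X)\le J(X)+18n$.
\end{cor}

\section{Gaussian graphical models and the theta body}\label{sec:theta}

Let $\cG$ be a graph on $[n]$. A symmetric matrix is \emph{supported on $\cG$} if its $(i,j)$ entry vanishes whenever $i\ne j$ are not adjacent. A nondegenerate Gaussian vector is Markov with respect to $\cG$ exactly when its precision matrix is supported on $\cG$. Let
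$$
\cQ(\cG):=\big\{q\in\R^n:\ \text{there is $M$ supported on $\cG$ with $M_{ii}=q_i$ for all $i$ and $M\succeq qq^\top$}\big\}\,.
$$
This is the theta body of the complement of $\cG$. It is convex and compact, and it contains $(1/n,\dots,1/n)$. Define
\begin{equation}\label{eq:Theta}
\Theta(\cG):=\max_{q\in\cQ(\cG)}\sum_{i=1}^n\log(nq_i)\,,\qquad
\bar\vartheta(\cG):=\max_{q\in\cQ(\cG)}\sum_{i=1}^nq_i\,.
\end{equation}
The number $\bar\vartheta(\cG)$ lies between the clique number and the chromatic number of $\cG$ \cite{Lov79}. By concavity, $\Theta(\cG)\le n\log\bar\vartheta(\cG)$. Equality holds for vertex-transitive graphs, as one sees by averaging over automorphisms.

\begin{thm}\label{thm:theta}
For every graph $\cG$ on $[n]$,
$$
\sup_X\{J(X)-\ID(X)\}=\frac12\Theta(\cG)\,,\qquad
\frac12\Theta(\cG)\le\sup_X\{G(X)-\ID(X)\}\le\frac12\Theta(\cG)+18n\,,
$$
where the suprema are over nondegenerate Gaussian vectors that are Markov with respect to $\cG$.
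\end{thm}

Thus a family of graphs has bounded overhead per party for all its Gaussian models if and only if $\Theta(\cG)/n$ is bounded over the family. Local potentials can be added to a Gaussian model, and the resulting bound is the larger of the two separate ones.

\begin{cor}\label{cor:both}
If $X$ is a log-concave field of order $k$ whose quadratic part is supported on $\cG$, then
$$
G(X)\le\ID(X)+n\log\max\big\{k,\ \bar\vartheta(\cG)^{1/2}\big\}+18n\,.
$$
\end{cor}

The potentials in this corollary need not be related to $\cG$. When $\cG$ is vertex-transitive, Proposition~\ref{prop:lb} and Theorem~\ref{thm:theta} show that the bound is optimal up to $O(n)$.

\section{Examples}

Consider first pairwise convex interactions on an arbitrary graph. One example is the posterior for total variation denoising, whose density is proportional to
$$
\exp\Big(-\sum_i(x_i-y_i)^2-\sum_{i\sim j}\lambda_{ij}|x_i-x_j|\Big),\qquad\lambda_{ij}\ge0\,.
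$$
Another is the uniform law on the order polytope $\{x\in[0,1]^n: x_i\le x_j\text{ whenever }i\prec j\}$ of a poset. Both are purely local of order two. Their overhead is therefore below $19$ nats per party, whatever the graph, the weights or the poset.

Next consider a Gaussian tree model. The inequality $P\preceq2\diag(P_{ii})$ of \cite{LR19} and Proposition~\ref{prop:gauss} show that $J-\ID$ is at most half a bit per party. By Theorem~\ref{thm:theta} the same is true on every bipartite graph. The constant is attained in the limit whenever the graph has a perfect matching. On planar graphs $\bar\vartheta\le4$. So a planar Gaussian model, conditioned on any polyhedron of positive volume defined by inequalities in two variables each, has overhead below $19$ nats per party.

Finally, Alon \cite{Alo94} constructed, for infinitely many $n$, triangle-free Cayley graphs on $n$ vertices with $\bar\vartheta\ge cn^{1/3}$ for a constant $c>0$. By Theorem~\ref{thm:theta}, these graphs carry Gaussian models with overhead at least $\frac n6\log n-O(n)$, although no clique has more than two vertices. Hence convexity of the individual potentials cannot be dropped from Definition~\ref{def:field}. We do not determine the worst case on a given graph for log-concave Markov fields whose potentials are neither convex nor quadratic. The constant $18$ has not been optimized.

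\appendix

\section{Proof of Theorem~\ref{thm:main}}

A log-concave density satisfies $f(x)\le ce^{-a|x|}$ for some $a,c>0$. Hence $0<\ell_i<\infty$, the variable $V(X)$ is integrable, and $h(X)$ and $h(X_i|X_{-i})$ are finite. We first prove three lemmas.

\subsection*{The scales $\ell_i$}

For $x$ with $V(x)<\infty$ and $t>0$, put
$$
S_i(x,t):=V(x+te_i)+V(x-te_i)-2V(x)\in[0,\infty]\,.
$$

\begin{lem}\label{lem:scales}
For every $i\in[n]$ and $t>0$:
\begin{itemize}
\item[(a)] $h(X_i|X_{-i})\le\log(4\ell_i)$;
\item[(b)] $\E|\partial_iV(X)|\le2/\ell_i$;
\item[(c)] $\E\min\{1,S_i(X,t)\}\le4t/\ell_i$;
\item[(d)] $P_{ii}\ell_i^2\le2\pi$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $Z=V(X)+E$, where $E$ is an independent standard exponential variable. Then $(X,Z)$ has density $e^{-z}\mathbf 1\{V(x)\le z\}$. Let $\Omega$ be the convex set of pairs $(x_{-i},z)$ for which the interval $\{x_i:V(x)\le z\}$ is nonempty, and let $w(x_{-i},z)$ be the length of this interval. The function $w$ is concave on $\Omega$. The measure $d\nu=e^{-z}dx_{-i}\,dz$ on $\Omega$ is log-concave, with $\nu(\Omega)=1/\ell_i$ and $\int w\,d\nu=1$.

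By Pr\'ekopa's theorem on marginals of log-concave functions \cite{Pre73}, the function $F(s):=\ell_i\,\nu\{w\ge s\}$ is log-concave on $[0,\infty)$. Since $F(0)=1$, we have $F(s+s')\le F(s)F(s')$. Integrating over $s,s'\ge0$ gives $\frac12\ell_i\int w^2d\nu\le\ell_i^2$. The pair $(X_{-i},Z)$ has law $w\,d\nu$, and given this pair $X_i$ is uniform on an interval of length $w$. By Jensen's inequality,
$$
h(X_i|X_{-i},Z)=\int w\log w\,d\nu\le\log\int w^2d\nu\le\log(2\ell_i)\,.
$$

Now fix $x_{-i}$. Let $g=e^{-v}$ be the conditional density of $X_i$, and let $t_*$ be a mode of $g$. Convexity and integration by parts give
$$
\int\big(v(s)-v(t_*)\big)g(s)\,ds\le\int(s-t_*)v'(s)g(s)\,ds\le1\,.
$$
So, given $X_{-i}$, the nonnegative variable $Z-\min_{x_i}V$ has mean at most $2$, and thus entropy at most $1+\log2$. Since $h(Z|X)=1$, we obtain $I(X_i;Z|X_{-i})\le\log2$. Adding the two bounds proves (a).

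(b) On each line parallel to $e_i$ the function $f$ is unimodal. Its total variation on that line is therefore $2\sup_{x_i}f$. Integrate over $x_{-i}$.

(c) On each such line the superlevel sets of $f$ are intervals. Hence
$$
\E\big[1-e^{-(V(X\pm te_i)-V(X))_+}\big]=\int\big(f(x)-f(x\pm te_i)\big)_+dx\le t/\ell_i\,.
$$
For $a\ge0$ we have $\min\{1,a\}\le(1-e^{-a})/(1-e^{-1})$. Summing over the two signs proves (c), because $2/(1-e^{-1})<4$.

(d) Assume $P_{ii}>0$. With $g$ and $t_*$ as above, strong convexity gives $g(s)\le g(t_*)e^{-P_{ii}(s-t_*)^2/2}$. Hence $\sup g\ge\sqrt{P_{ii}/2\pi}$. Averaging over $X_{-i}$ gives $1/\ell_i\ge\sqrt{P_{ii}/2\pi}$.
\end{proof}

\subsection*{The splitting rule}

Let $K=\bigcap_{C\in\cC}K_C$. Here each $K_C\subset\R^n$ is a nonempty closed convex set, and membership in $K_C$ depends only on the coordinates in $C$, where $|C|\le k$. Let $B$ be a box with side lengths $s_1,\dots,s_n$. We call coordinate $i$ \emph{tight for $B$} if, for every $x\in B$, at least one of the two points $x\pm ks_ie_i$ lies outside $K$.

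\begin{lem}\label{lem:split}
If $B\not\subset K$, then some coordinate is tight for $B$.
\end{lem}

\begin{proof}
Choose $C$ and $y\in B\setminus K_C$. There is a nonzero vector $a$, supported on $C$, with $a^\top y>\sup_{x\in K_C}a^\top x$. Let $i$ maximize $|a_i|s_i$. For every $x\in B$,
$$
a^\top\big(x+\operatorname{sign}(a_i)ks_ie_i\big)\ge a^\top y-\sum_{j\in C}|a_j|s_j+k|a_i|s_i\ge a^\top y\,.
$$
Thus the point $x+\operatorname{sign}(a_i)ks_ie_i$ is outside $K_C$.
\end{proof}

Starting from a cell, apply the following rule recursively. If the current box is contained in $K$, stop and call it a \emph{leaf}. Otherwise bisect it along its first tight coordinate.

The leaves are disjoint and contained in $K$. They cover every point $x$ of the cell that is interior to $K$. Indeed, there is $\varepsilon>0$ such that $x\pm te_i\in K$ for all $t\le\varepsilon$ and all $i$. A box containing $x$ can be bisected along $i$ only while $ks_i>\varepsilon$, and this happens only finitely often.

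\subsection*{Rounding}

\begin{lem}\label{lem:round}
Suppose that, given some variable $U$, the coordinates of $X$ are independent with log-concave densities $g_1,\dots,g_n$. Suppose that each $g_i$ vanishes outside a single grid interval. Let $M_i:=r_i\sup g_i\ge1$, and assume $\frac1n\sum_i\E\log M_i\le\mu$. Then there is a random box $W$, taking countably many values, such that $X$ is uniform on $W$ given $W$ and
$$
H(W)\le h(X)-\sum_{i=1}^n\log r_i+n\big\{\lambda\log2+1+\log(1+\lambda)\big\}\,,\qquad\lambda:=\frac{\mu}{\log2}+3.5\,.
$$
\end{lem}

\begin{proof}
Given $(U,X)$, draw independent heights $\eta_i$, uniform on $(0,g_i(X_i))$. Given $(U,\eta)$, the vector $X$ is uniform on the product of the intervals $I_i:=\{g_i>\eta_i\}$. The maximal dyadic subintervals of the grid interval that are contained in $I_i$ partition $I_i$, up to a null set. Let $D_i$ be the one that contains $X_i$, and write its length as $r_i2^{-L_i}$. Put $W:=\prod_iD_i$. Then $X$ is uniform on $W$ given $(U,\eta,W)$, and hence also given $W$.

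If $L_i>j$, then $X_i$ is within distance $r_i2^{-j}$ of an endpoint of $I_i$. Given $U$, the point $(X_i,\eta_i)$ is uniform under the graph of $g_i$. Therefore $\p[L_i>j\,|\,U]\le2M_i2^{-j}$, and
$$
\E[L_i|U]\le1+\int_0^\infty\min\{1,2M_i2^{-s}\}\,ds=\log_2M_i+2+\frac1{\log2}\le\log_2M_i+3.5\,.
$$
Thus $\frac1n\sum_i\E L_i\le\lambda$.

For almost every $x$ in a box $w$, Bayes' rule reads $\p[W=w]/\vol(w)=f(x)\,\p[W=w|X=x]$. Taking logarithms and expectations gives
$$
H(W)=h(X)-\E\log\vol(W)+H(W|X)\,.
$$
Here $-\E\log\vol(W)=-\sum_i\log r_i+\log2\,\sum_i\E L_i$. The box $W$ is determined by $X$ and $(L_1,\dots,L_n)$. Moreover, the geometric law maximizes entropy on the nonnegative integers for a given mean. Hence
$$
H(W|X)\le\sum_iH(L_i)\le\sum_i\{1+\log(1+\E L_i)\}\,.
$$
Concavity of the logarithm completes the proof.
\end{proof}

\subsection*{The construction}

{\bf Step 1: recentering.} Given $X$, draw $Y$ from $f$ conditioned on the cell that contains $X$. Then $(X,Y)$ is exchangeable and $|X_i-Y_i|\le r_i$ for all $i$. Almost surely, $X$ and $Y$ are interior to $\{V<\infty\}$ and every $V_C$ is differentiable at both points. Write
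$$
b_C(x,y):=V_C(x)-V_C(y)-\nabla V_C(y)^\top(x-y)\ge0\,.
$$
Then
\begin{equation}\label{eq:expand}
V(x)=V(Y)+\nabla V(Y)^\top(x-Y)+\frac12(x-Y)^\top P(x-Y)+\sum_Cb_C(x,Y)\,.
\end{equation}

Let $\beta_i:=\sum_{C\ni i}b_C(Y,X)$. Each $C$ has at most $k$ elements and $P\succeq0$, so
$$
\sum_i\beta_i\le k\big\{V(Y)-V(X)-\nabla V(X)^\top(Y-X)\big\}\,.
$$
Since $\E V(Y)=\E V(X)$, Lemma~\ref{lem:scales}(b) and $\kappa_i\ge k$ give
\begin{equation}\label{eq:beta}
\sum_i\E\beta_i\le k\sum_ir_i\,\E|\partial_iV(X)|\le k\sum_i\frac2{\kappa_i}\le2n\,.
\end{equation}

\medskip
\noindent{\bf Step 2: decoupling.} Let $\Delta:=\diag(\kappa_i^2P_{ii})$ and $A:=\Delta-P$, so that $0\preceq A\preceq\Delta$. Take standard exponential variables $(E_C)_{C\in\cC}$ and $\zeta\sim\cN(0,A)$, independent of each other and of $(X,Y)$. Set
$$
T_C:=b_C(X,Y)+E_C\,,\qquad\xi:=A(X-Y)+\zeta\,,\qquad K:=\bigcap_C\{x:b_C(x,Y)\le T_C\}\,.
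$$

We compute the law of $X$ given $(Y,T,\xi)$ by Bayes' rule. Given $Y$, the density of $X$ is proportional to $f$ on the cell of $Y$. Given $Y$ and $X=x$, the density of $T$ at $t$ is
$$
\prod_Ce^{b_C(x,Y)-t_C}\,\mathbf 1\{b_C(x,Y)\le t_C\}\,.
$$
Under the same conditioning, the density of $\xi$ with respect to $\cN(0,A)$ is
$$
\exp\Big\{\xi^\top(x-Y)-\frac12(x-Y)^\top A(x-Y)\Big\}\,.
$$
This formula remains valid for singular $A$, because the mean $A(x-Y)$ lies in the range of $A$. Multiplying these factors and using \eqref{eq:expand}, we find that the conditional density of $X$ is supported on the intersection of $K$ with the cell of $Y$. On that set it is proportional to
\begin{equation}\label{eq:prod}
\prod_{i=1}^ne^{-\varphi_i(x_i)}\,,\qquad
\varphi_i(s):=\big(\partial_iV(Y)-\xi_i\big)(s-Y_i)+\frac12\Delta_{ii}(s-Y_i)^2\,.
\end{equation}

\medskip
\noindent{\bf Step 3: splitting.} The set $K$ has the form required in Lemma~\ref{lem:split}, and it contains both $X$ and $Y$. Apply the splitting rule to the cell of $Y$. The resulting leaves depend only on $(Y,T)$. Each decision of the rule is an analytic event or the complement of one, and is therefore measurable.

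The boundary of $K$ is a null set, so almost surely $X$ lies in some leaf $B$. Write the side lengths of $B$ as $r_i2^{-N_i}$, and put $U:=(Y,T,\xi,B)$. By \eqref{eq:prod}, given $U$ the coordinates of $X$ are independent. The $i$th one has a log-concave density $g_i$, proportional to $e^{-\varphi_i}$ on the $i$th side of $B$.

We now bound the depths $N_i$. Fix $i$ and an integer $j\ge0$, and let
$$
t:=\ell_i2^{-j}\,,\qquad u:=\ell_i2^{-j/2}\ge t\,.
$$
If $N_i>j$, then $i$ was tight for a box containing $X$ whose $i$th side had length $r_i2^{-j}$. Now $kr_i2^{-j}\le t$, the set $K$ is convex, and $X\in K$. So one of the points $X\pm te_i$ lies outside $K$. This means that for some $C\ni i$,
\begin{equation}\label{eq:exit}
E_C<\max_\pm\big\{b_C(X\pm te_i,Y)-b_C(X,Y)\big\}\,.
\end{equation}

Put $\gamma_C:=\partial_iV_C(X)-\partial_iV_C(Y)$ and $S_C(x,s):=b_C(x+se_i,x)+b_C(x-se_i,x)$. Note that $\sum_{C\ni i}S_C(x,s)\le S_i(x,s)$. We have
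$$
b_C(X\pm te_i,Y)-b_C(X,Y)=b_C(X\pm te_i,X)\pm t\gamma_C\le S_C(X,t)+t|\gamma_C|\,.
$$
To control $\gamma_C$, expand the inequality $b_C(Y\pm ue_i,X)\ge0$. It reads
$$
\pm u\gamma_C\le b_C(Y,X)+b_C(Y\pm ue_i,Y)\,,
$$
and hence $u|\gamma_C|\le b_C(Y,X)+S_C(Y,u)$. Since $\p[E_C<a]\le a$ for $a\ge0$, a union bound over $C\ni i$ in \eqref{eq:exit} gives
\begin{align*}
\p[N_i>j\,|\,X,Y]&\le\min\Big\{1,\ S_i(X,t)+\frac tu\big(\beta_i+S_i(Y,u)\big)\Big\}\\
&\le\min\{1,S_i(X,t)\}+\min\{1,S_i(Y,u)\}+\frac tu\beta_i\,.
\end{align*}
Both $X$ and $Y$ have density $f$. By Lemma~\ref{lem:scales}(c), therefore,
$$
\p[N_i>j]\le a_i2^{-j/2}\,,\qquad a_i:=8+\E\beta_i\,.
$$
Summing over $j$ gives
$$
\E N_i\le1+\int_0^\infty\min\{1,a_i2^{-s/2}\}\,ds=1+\frac{2\log a_i+2}{\log2}\,.
$$
By \eqref{eq:beta}, the average of the $a_i$ is at most $10$. Consequently,
\begin{equation}\label{eq:depth}
\frac{\log2}n\sum_i\E N_i\le\log2+2\log10+2<7.3\,.
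\end{equation}

\medskip
\noindent{\bf Step 4: rounding.} On the $i$th side of $B$ we have
$$
|\varphi_i'|\le\Lambda_i:=|\partial_iV(Y)|+|\xi_i|+\Delta_{ii}r_i\,.
$$
The supremum of $g_i$ is at most its average over that side plus $\int|g_i'|$, and $\int|g_i'|\le\Lambda_i$. Therefore
$$
M_i=r_i\sup g_i\le2^{N_i}+r_i\Lambda_i\le2^{N_i}(1+r_i\Lambda_i)\,.
$$

We bound the terms of $\sum_ir_i\E\Lambda_i$ one at a time. By Lemma~\ref{lem:scales}(b) and (d),
$$
r_i\E|\partial_iV(Y)|\le2\,,\qquad r_i^2\Delta_{ii}=\ell_i^2P_{ii}\le2\pi\,.
$$
Since $A_{ii}\le\Delta_{ii}$, it follows that $r_i\E|\zeta_i|\le2$. Let $v$ be the vector with $v_i=\pm r_i$, where the signs are those of the entries of $A(X-Y)$. The Cauchy--Schwarz inequality and $A\preceq\Delta$ give
$$
\sum_ir_i\big|(A(X-Y))_i\big|=v^\top A(X-Y)\le\sum_ir_i^2\Delta_{ii}\le2\pi n\,.
$$
Altogether, $\frac1n\sum_ir_i\E\Lambda_i\le4+4\pi$. By \eqref{eq:depth} and Jensen's inequality,
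$$
\frac1n\sum_i\E\log M_i\le7.3+\log(5+4\pi)<10.2\,.
$$

Apply Lemma~\ref{lem:round} with $\mu=10.2$. Then $\lambda<18.22$ and $\lambda\log2+1+\log(1+\lambda)<16.6$. By \eqref{eq:scales} and Lemma~\ref{lem:scales}(a),
$$
-\log r_i\le\log\kappa_i+\log4-h(X_i|X_{-i})\,.
$$
We conclude that
$$
H(W)\le\ID(X)+\sum_i\log\kappa_i+(16.6+\log4)\,n\,,
$$
and $16.6+\log4<18$. The uniform law on a box is a product measure, so $G(X)\le H(W)$. \qed

\section{Proof of Proposition~\ref{prop:lb}}

For $m\ge1$ and $R>0$, let
$$
K_m:=\{x\in\R^m:\ |x_1+\dots+x_m|\le1,\ |x_j|\le R\text{ for }2\le j\le m\}\,.
$$
Write $n=bk+r$ with $0\le r<k$. Let $X$ be uniform on the product $K$ of $b$ copies of $K_k$ and, if $r>0$, one copy of $K_r$. This is a purely local field of order $k$.

The set $K_m$ has volume $2(2R)^{m-1}$. Its projection along the first coordinate has volume $(2R)^{m-1}$. Its projection along any other coordinate has volume $2(1+R)(2R)^{m-2}$. Let $w_i$ be the length of the chord of $K$ through $X$ in direction $e_i$. Then $\E[1/w_i]$ is the volume of the corresponding projection divided by the volume of the block. Therefore
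$$
h(X_i|X_{-i})=\E\log w_i\ge-\log\E[1/w_i]\ge\log2-\log(1+1/R)\,.
$$

Now let the coordinates be conditionally independent given $W$. Almost surely, the conditional law of $X$ is a product measure whose support lies in $K$. The convex hull of that support is a closed box $B_W\subset K$. In each block, the constraint on the sum of the coordinates forces the side lengths of $B_W$ to add up to at most $2$. By the AM--GM inequality,
$$
\log\vol(B_W)\le n\log2-bk\log k-r\log r\,,
$$
with the convention $0\log0=0$. A law supported on $B_W$ has relative entropy at least $\log(\vol K/\vol B_W)$ with respect to the uniform law on $K$. Since $h(X)=\log\vol K$, we obtain
$$
I(X;W)-\ID(X)\ge bk\log k+r\log r-n\log(1+1/R)\,.
$$
Finally, $bk\log k+r\log r=n\log k-r\log(k/r)\ge n\log k-k/e$. Taking $R$ large completes the proof. \qed

\section{Proof of Proposition~\ref{prop:gauss}}

Let $\Sigma=P^{-1}$. Suppose that the coordinates are conditionally independent given $W$, and that $I(X;W)<\infty$. The matrix $D:=\E\operatorname{Cov}(X|W)$ is diagonal and satisfies $D\preceq\Sigma$. The Gaussian law maximizes entropy for a given variance. Together with Jensen's inequality this gives $h(X|W)\le\frac12\log\det(2\pi eD)$. In particular $D\succ0$, and
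$$
I(X;W)\ge\frac12\log\frac{\det\Sigma}{\det D}\,.
$$
Conversely, let $D$ be any diagonal matrix with $0\prec D\preceq\Sigma$. Write $X=W+Z$ with independent $W\sim\cN(0,\Sigma-D)$ and $Z\sim\cN(0,D)$. This choice attains equality.

Now $D\preceq\Sigma$ is equivalent to $P\preceq D^{-1}$, and
$$
\ID(X)=\frac12\log\Big(\det\Sigma\,\prod_iP_{ii}\Big)\,.
$$
The substitution $1/D_{ii}=\kappa_i^2P_{ii}$ gives the formula. The minimum is attained because the feasible set is closed and contained in $[1,\infty)^n$. \qed

\section{Proofs in Section~\ref{sec:theta}}

We use the following observation. Let $P\succeq0$ have unit diagonal and be supported on $\cG$. Write $P_{ij}=u_i^\top u_j$ with unit vectors $u_i$. Then, for every unit vector $c$,
\begin{equation}\label{eq:inQ}
\big((c^\top u_i)^2\big)_{i\in[n]}\in\cQ(\cG)\,.
\end{equation}
To see this, let $v_i=c^\top u_i$ and $q_i=v_i^2$. Then $P\succeq vv^\top$. So the matrix $M=\diag(v)P\diag(v)$ is supported on $\cG$, has diagonal $q$, and satisfies $M\succeq qq^\top$.

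\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Shifting and rescaling the coordinates changes none of $\ID$, $J$ and $G$. We may therefore assume that $X$ is centered and that its precision matrix $P$ has unit diagonal.

Let $q^*$ attain $\Theta(\cG)$. Its entries are positive. Since $\cQ(\cG)$ is convex, the first-order optimality condition gives
$$
\sum_i\frac{q_i}{q_i^*}\le n\qquad\text{for all }q\in\cQ(\cG)\,.
$$
By \eqref{eq:inQ}, this implies $\sum_iu_iu_i^\top/(nq_i^*)\preceq I$. Equivalently, $P\preceq\diag(nq_i^*)$. Proposition~\ref{prop:gauss} with $\kappa_i^2=nq_i^*$ then gives $J(X)-\ID(X)\le\frac12\Theta(\cG)$.

For the converse, let $M^*$ be a matrix witnessing $q^*\in\cQ(\cG)$, and let $v_i=\sqrt{q_i^*}$. For $0<\varepsilon<1$ define
$$
P_\varepsilon:=(1-\varepsilon)\diag(v)^{-1}M^*\diag(v)^{-1}+\varepsilon I\,.
$$
This matrix is positive definite, has unit diagonal and is supported on $\cG$. It also satisfies $P_\varepsilon\succeq(1-\varepsilon)vv^\top$. If $P_\varepsilon\preceq\diag(\kappa_i^2)$, it follows that $(1-\varepsilon)\sum_iq_i^*/\kappa_i^2\le1$. By the AM--GM inequality,
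$$
\sum_i\log\kappa_i\ge\frac12\sum_i\log(nq_i^*)+\frac n2\log(1-\varepsilon)\,.
$$
Proposition~\ref{prop:gauss} and $\varepsilon\to0$ prove the first assertion. The second follows from the first and Corollary~\ref{cor:gauss}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:both}]
Write $P=DP'D$, where $D=\diag(\sqrt{P_{ii}})$ and $P'\succeq0$ has unit diagonal and is supported on $\cG$. If $P_{ii}=0$, the $i$th row of $P$ vanishes, and we take the $i$th row of $P'$ to be $e_i^\top$. By \eqref{eq:inQ}, the largest eigenvalue of $P'$ is
$$
\max_{|c|=1}\sum_i(c^\top u_i)^2\le\bar\vartheta(\cG)\,.
$$
Hence $P\preceq\bar\vartheta(\cG)\diag(P_{ii})$. Apply Theorem~\ref{thm:main} with $\kappa_i=\max\{k,\bar\vartheta(\cG)^{1/2}\}$.
\end{proof}

\end{document}
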